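\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\ob}{\mathrm{ob}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
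\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\Large{The virtual Kawasaki formula without global hypotheses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kawasaki's formula writes Euler characteristics on a compact orbifold as integrals over its inertia. Tonita proved a virtual version for stacks which embed in a smooth compact orbifold and have a globally resolved perfect obstruction theory, and for bundles which come from the ambient orbifold. We remove all three assumptions. The formula holds for every almost perfect obstruction theory, in every characteristic, and as an identity in the Chow group of the inertia stack. More generally, the Riemann--Roch transformation with values in the inertia stack commutes, up to an explicit Todd class, with every virtual pull-back between separated Deligne--Mumford stacks.
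\end{abstract}

\section{Introduction}

Let $V$ be a vector bundle on a compact complex orbifold $X$. The Hirzebruch--Riemann--Roch integral accounts for only one term of $\chi(X,V)$. The remaining terms were found by Kawasaki \cite{Ka}:
\begin{align}
\chi(X,V)=\sum_{F\subset IX}\int_F \ch\Tr(V)\,\frac{\td(T_F)}{\ch\Tr\lambda_{-1}(N_F^*)}. \label{kaw}
\end{align}

We set up the notation in the generality needed below. Let $k$ be an algebraically closed field, and fix an embedding of its group of roots of unity in $\mathbb C^*$. A \emph{stack} is a separated Deligne--Mumford stack of finite type over $k$. Cone stacks and deformation spaces are only Artin stacks, quasi-separated and of finite type. We write $G_0$ for the Grothendieck group of coherent sheaves and $A_*$ for the Chow group, both with complex coefficients.

The inertia stack $IX$ parametrizes pairs $(x,g)$, where $g$ is an automorphism of $x$ whose order is invertible in $k$. The letter $F$ denotes a connected component of $IX$, $r$ is the order of $g$ on $F$, and $i:F\to X$ is the projection. In a local chart $[U/G]$ of $X$, the map $i$ is the inclusion of a fixed locus $U^g\subset U$. A sheaf or complex $V$ on $F$ with an action of $g$ splits into eigenspaces $V_\zeta$, and $\Tr V=\sum\zeta\,[V_\zeta]$. We put $\lambda_t=\sum t^n\Lambda^n$. Integrals are degrees on stacks, so they include the usual multiplicities $1/m_\mu$.

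Tonita \cite{Ton} proved that, over $\mathbb C$, formula (\ref{kaw}) has a virtual analogue for a proper stack $X$ with a perfect obstruction theory. He assumes that $X$ embeds in a smooth proper stack, that $V$ extends to that stack, and that the obstruction theory is a global complex of two vector bundles. We drop these assumptions, and we do not require the obstruction theory to exist globally as a complex.

An \emph{almost perfect obstruction theory} for a morphism of stacks $f:X\to Y$ will mean a coherent sheaf $\Ob$ on $X$ together with maps
\[
\ob:\Ext^1(L_f|_U,M)\longrightarrow \Gamma(U,\Ob\otimes M),
\]
natural in the affine \'etale $U\to X$ and the quasi-coherent sheaf $M$ on $U$, subject to one condition. Namely, $X$ is covered by such $U$ on which there is a perfect obstruction theory $\phi:E\to L_f|_U$ and an isomorphism $h^1(E^\vee)\cong\Ob|_U$ identifying $\Ext^1(\phi,M)$ with $\ob$. For $Y=\Spec k$ we speak of a theory on $X$. A perfect obstruction theory gives such data. So does an almost perfect obstruction theory as defined by Kiem and Savvas \cite{KS}, who introduced the notion in order to construct K-theoretic generalized Donaldson--Thomas invariants.

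A theory on $X$ determines a virtual structure sheaf $\cO_X^\vir$ \cite{KS} and a virtual class $[X]^\vir$ \cite{CL}. For a perfect obstruction theory these are the usual ones \cite{BF,Le,Qu}. We will see that each $F$ inherits a theory, and hence a class $[F]^\vir$. Put $[IX]^\vir=\sum[F]^\vir$. We will also see that the eigenspaces $e_\zeta$ of the virtual cotangent bundle have Chern classes acting on $A_*(F)$. For a perfect obstruction theory $E$ they are the Chern classes of $(i^*E)_\zeta$. So we can define an operator $\Td^\vir$ on $A_*(IX)$ by
\begin{align}
\Td^\vir|_F=\frac{\td(T_F^\vir)}{\ch\Tr\lambda_{-1}(N_F^{\vir})^*}
:=\frac{\td(e_1^\vee)}{\prod_{\zeta\ne1}\ch\lambda_{-\zeta}(e_\zeta)}. \label{todd}
\end{align}
Finally, let $\tau_X:G_0(X)\to A_*(IX)$ be the Riemann--Roch isomorphism of Proposition \ref{tau}. For a vector bundle on a smooth stack it is the integrand of (\ref{kaw}).

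\begin{theorem}\label{main}
Let $X$ be a stack with an almost perfect obstruction theory. Then
\begin{align}
\tau_X(\cO_X^\vir)=\Td^\vir\cap\,[IX]^\vir . \label{class}
\end{align}
Suppose that $X$ is proper. Let $V$ be a perfect complex such that $H^*(X,V\otimes\cF)$ is finite dimensional for every coherent $\cF$; this is automatic if $X$ is tame, for instance in characteristic $0$. Then
\begin{align}
\chi(X,V\otimes\cO_X^\vir)=\sum_{F\subset IX}\int_{[F]^\vir}\ch\Tr(V)\,\frac{\td(T_F^\vir)}{\ch\Tr\lambda_{-1}(N_F^{\vir})^*}. \label{euler}
\end{align}
\end{theorem}

A theory for $f:X\to Y$ defines virtual pull-backs $f^!$ on $G_0$ and on $A_*$, which in the perfect case are those of \cite{Qu,Ma}. It induces a theory for $If:IX\to IY$, and (\ref{todd}) defines an operator $\Td_f^\vir$. Formula (\ref{class}) is the case $Y=\Spec k$ of the next statement.

\begin{theorem}\label{rel}
Let $f:X\to Y$ be a morphism of stacks with an almost perfect obstruction theory. For every $\alpha\in G_0(Y)$,
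\[
\tau_X(f^!\alpha)=\Td_f^\vir\cap\,(If)^!\,\tau_Y(\alpha).
\]
\end{theorem}

\begin{remark}
Neither $X$ nor $Y$ needs to be smooth, a quotient stack, or the truncation of a given derived stack. Since $\tau_X$ is bijective, (\ref{class}) determines $\cO_X^\vir$ up to torsion. If $q:X\to S$ is proper and of finite cohomological dimension, it gives
\[
\tau_S\bigl(q_*(V\otimes\cO_X^\vir)\bigr)=(Iq)_*\bigl(\ch\Tr(V)\,\Td^\vir\cap\,[IX]^\vir\bigr)
\]
for every perfect complex $V$. The form of the theorem given in \cite{Ton}, with fake Euler characteristics, follows from Propositions \ref{tau} and \ref{loc}. On a wild stack some condition on $V$ is needed for the left side of (\ref{euler}) to be defined, as $B(\mathbb Z/p)$ shows.
\end{remark}

\begin{remark}
Fantechi and G\"ottsche \cite{FG} proved virtual Riemann--Roch for embeddable schemes. Ravi and Sreedhar \cite{RS} made it equivariant, assuming an equivariant smooth embedding and a global resolution. They also proved a virtual non-abelian localization theorem for proper actions on complex schemes. Savvas \cite{Sa} treated equivariant almost perfect obstruction theories on algebraic spaces, with an explicit Todd class when there is an embedding and a global presentation. Khan \cite{Kh} treated quasi-smooth derived stacks. The last two results take values in the Chow group or motivic homology of the stack itself, so they concern the component $g=1$ of (\ref{class}). For the non-virtual transformation $\tau_X$ see \cite{BFQ,To,KrS}.
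\end{remark}

\begin{remark}
We prove Theorem \ref{main} by evaluating a Hilbert series in two variables in two ways. One variable computes $\tau_X$, in the manner of the local terms of Baum, Fulton and Quart \cite{BFQ}. The other computes $\cO^\vir_X$, as in Thomas's K-theoretic version of Siebert's formula \cite{Th}. The comparison uses the double deformation space of Kim, Kresch and Pantev \cite{KKP}. For torus localization, the embedding and the resolution were removed by related functoriality arguments in \cite{CKL,AKLPR}. To pass from sheaves to cycles we apply the result to cyclic powers of $X$, following the idea of Nori's proof of Hirzebruch--Riemann--Roch \cite{No}.
\end{remark}

\section{Proof of Theorem \ref{main}}

We begin with background facts and lemmas. The theorem itself is proved in Propositions \ref{loc} and \ref{fake}.

\paragraph{The fake Riemann--Roch map.} We use the following results.
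\begin{enumerate}
\item[(i)] Every stack receives a finite surjection from a scheme \cite[16.6]{LMB}. Every variety has an alteration which is smooth and quasi-projective \cite{dJ}.
\item[(ii)] If $Z\to X$ is a proper surjection from a scheme, then $A_*(X)$ is the coequalizer of $A_*(Z\times_XZ)\rightrightarrows A_*(Z)$. As for schemes \cite{Ki}, the inverse map sends an integral substack to a generically finite cover of it inside $Z$, divided by the degree.
\item[(iii)] In the same situation the coequalizer of $G_0(Z\times_XZ)\rightrightarrows G_0(Z)$ is the \'etale $G$-group $G_0^{\mathrm{et}}(X)$ \cite[Th\'eor\`eme 3.9]{To}. The natural map $G_0\to G_0^{\mathrm{et}}$ commutes with \'etale pull-back and proper representable push-forward.
\item[(iv)] For schemes there is the Riemann--Roch isomorphism $\tau_Z:G_0(Z)\to A_*(Z)$, which commutes with proper push-forward \cite[\S18.3]{Fu}.
\end{enumerate}
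Together they give a map $\tau^0:G_0(X)\to G_0^{\mathrm{et}}(X)\cong A_*(X)$ commuting with proper representable push-forward. The degree of $\tau^0(\alpha)$ is the fake Euler characteristic of $\alpha$. For a finite group $H$ and the covering $\rho:Z\to Z\times BH$ we have $\rho^*\rho_*=|H|$. Hence on $Z\times BH$
\begin{align}
\tau^0(\alpha)=|H|^{-1}\rho_*\tau_Z(\rho^*\alpha). \label{gerbe}
\end{align}

Suppose that we are given a class in $A^*(Z)$ for each smooth quasi-projective $Z$ proper over $X$, compatibly with pull-back. By (i), (ii) and the projection formula, these classes define an operator on $A_*(X)$. All characteristic classes below, including those of perfect complexes, are understood in this way.

A \emph{test stack} is a stack $T=Z\times BH$, with $Z$ smooth and quasi-projective and $H$ finite abelian of order invertible in $k$. Coherent sheaves on $T$ have finite resolutions by vector bundles, and $\tau^0(V)=\ch(V)\td(T_T)\cap[T]$. By Jouanolou's trick there is an affine scheme $Z'$ which is a torsor under a vector bundle on $Z$. We write $T'=Z'\times BH$. Pull-back identifies $G_0(T)$ with $G_0(T')$.

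The next lemma is a variant of the reduction to trivial gerbes in \cite{To}.

\begin{lemma}\label{dev}
Let $\fS$ be an Artin stack over a stack $X$. Then $G_0(\fS)$ is spanned by push-forwards from the stacks $\fS\times_XT$, where $T\to X$ is a proper representable morphism from a test stack. The same holds for the Grothendieck groups of sheaves with support of dimension at most $n$.
\end{lemma}

\begin{proof}
We use Noetherian induction on $X$. After filtering by ideals of $\cO_X$ we may assume that $X$ is integral, and we may work modulo sheaves which vanish over its generic point. The generic residual gerbe $\Gamma$ becomes $BG$ over a finite extension $K$ of its residue field. Brauer characters identify the complexified representation ring of $G$ with the class functions on elements of invertible order. So $1$ is a linear combination of characters induced from cyclic subgroups $H_j$ of invertible order.

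A generator of $H_j$ defines a $K$-point of $IX$. By (i), after a further finite extension this point extends to a proper morphism $Z_j\to IX$ from a smooth quasi-projective variety. We obtain proper representable morphisms $p_j:Z_j\times BH_j\to X$, generically finite and flat, and vector bundles $V_j$ with $[\cO]=\sum c_j[p_{j*}V_j]$ in $G_0(\Gamma)$. Coherent sheaves on $\Gamma$ are locally free. Hence for a coherent $\cG$ on $\fS$,
\[
[\cG]\equiv\sum c_j[\cG\otimes p_{j*}V_j]\equiv\sum c_j\,p_{j*}[\cG_j],
\]
where $\cG_j$ is $p_j^*\cG\otimes V_j$ modulo the sections which vanish over the generic point of $Z_j$. The dimension of the support of $\cG_j$ is at most that of $\cG$.
\end{proof}

\paragraph{Models of the obstruction theory.} Let $f:X\to Y$ carry an almost perfect obstruction theory. By adjunction and \'etale descent, $\ob$ is defined for modules on any affine scheme over $X$. It is injective, since this is true locally.

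\begin{lemma}\label{model}
Let $S=[\Spec A/H]$ be a stack over $X$, with $H$ finite of invertible order. Let $L$ be the derived pull-back of $L_f$ to $S$, truncated to degrees $-1,0$. There are a complex of vector bundles $E=[E^{-1}\to E^0]$ on $S$, a map $\phi:E\to L$ which is bijective on $h^0$ and surjective on $h^{-1}$, and an isomorphism $h^1(E^\vee)\cong\Ob|_S$ under which $\phi$ induces $\ob$.
\end{lemma}

We call such an $E$ a \emph{model} over $S$.

\begin{proof}
All lifts and splittings below can be made $H$-equivariant by averaging. Write $L=[L^{-1}\to L^0]$ with $L^0$ locally free. Choose a presentation $K_0\to K_1\to\Ob|_S\to0$ by vector bundles, and put $K=[K_1^\vee\to K_0^\vee]$. Then $\Ext^1(K,M)=\Ob\otimes M$.

The identity of $L^{-1}$ defines a class in $\Ext^1(L,L^{-1})$. Lift its image under $\ob$ to $K_1\otimes L^{-1}$. By naturality this lift maps to zero in $\Ob\otimes L^0$, so it extends to a chain map $\phi:K\to L$. Again by naturality, $\phi$ induces $\ob$ for every $M$. After adding the summand $L^0$ to $K_0^\vee$ we may assume that $h^0(\phi)$ is surjective.

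Let $D$ be $h^{-1}$ of the cone of $\phi$. There are exact sequences
\begin{gather*}
h^{-1}K\to h^{-1}L\to D\to h^0K\to h^0L\to0,\\
\Hom(h^0K,M)\to\Hom(D,M)\to\Ext^1(L,M)\xrightarrow{\ob}\Ext^1(K,M).
\end{gather*}
Take $M=D$. As $\ob$ is injective, $D\to h^0K$ is split injective. Thus $h^{-1}(\phi)$ is surjective and $h^0K\cong D\oplus h^0L$.

Locally $\Ob|_S$ has a second presentation, dual to a perfect obstruction theory, and the cokernel of its transpose is $h^0L$. Over a local ring, the cokernels of the transposes of two finite free presentations of a module differ by free summands. So $\Tor_1(h^0K,\kappa)$ and $\Tor_1(h^0L,\kappa)$ have equal dimension for every residue field $\kappa$, and $D$ is locally free. The surjection $K_0^\vee\to h^0K\to D$ therefore splits. This gives $K=E\oplus D$, and $E$ is a model.
\end{proof}

For any morphism from a test stack $T$ to $X$ define the K-class
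\[
e_T=[\Omega_f|_T]-[\mathcal Hom(\Ob|_T,\cO_T)],
\]
where the restrictions are underived. Its pull-back to $T'$ is $[h^0E]-[h^{-1}E]=[E^0]-[E^{-1}]$ for any model $E$ over $T'$. Models pull back to models, so the classes $e_T$ are compatible with pull-back.

Let $C_r$ be the cyclic group of order $r$ with generator $c$, and let $k_\zeta$ be its character with value $\zeta$ at $c$. The automorphism $g$ defines a morphism $F\times BC_r\to X$. For a smooth quasi-projective $Z$ over $F$ write $e_{Z\times BC_r}=\sum e_\zeta\otimes k_\zeta$. This defines the classes $e_\zeta$ used in (\ref{todd}).

We give $If$ the obstruction sheaf $(i^*\Ob)_1$ and the maps
\[
\Ext^1(L_{If},M)\to\Ext^1(i^*L_f,M)\to i^*\Ob\otimes M\to(i^*\Ob)_1\otimes M .
\]
To check that this is an almost perfect obstruction theory we argue as in \cite[Proposition 1]{GP}. Locally $f$ is a $C_r$-equivariant map of affine schemes $U\to U_0$. Embed $U$ equivariantly, with ideal $J$, in the product $W$ of $U_0$ and a representation. Lemma \ref{model} gives an equivariant model. Up to quasi-isomorphism we may take $E^0=\Omega_{W/U_0}|_U$, and then $E^{-1}\to J/J^2$ is surjective. The ideal of $U^g$ in $W^g$ is generated by the invariant elements of $J$. So the invariant part of $E|_{U^g}$ is a perfect obstruction theory for $U^g\to U_0^g$, and it induces the maps above. This also shows that the ranks of the $e_\zeta$ are constant on $F$. The virtual cotangent class of the induced theory is $e_1$.

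\paragraph{Gysin maps.} We recall the maps of \cite{KS,CL}, with enough detail to have them in every characteristic and on all the sheaves that we need. For a morphism $h$ from a stack to an Artin stack, let $\fC_h\subset\fN_h$ be the intrinsic normal cone and normal sheaf. Let $\fM_h\to\bA^1$ be the deformation to the normal cone, with its $\mathbb G_m$-action. It is locally the spectrum of an extended Rees algebra (see \cite{KKP} and \cite[\S1.2]{Qu}). A \emph{graded} sheaf is a $\mathbb G_m$-equivariant coherent sheaf.

Let $X'$ be a stack over $X$, and let $\pi:\fN'=\fN_f\times_XX'\to X'$ be the projection. A \emph{chart} over an affine \'etale $U\to X'$ is a surjection $Q\to\Ob|_U$ from a vector bundle. Choose a model over $U$, with dual $E_0\to E_1$, and lift the chart to $Q\to E_1$. The map $Q\to\fE=[E_1/E_0]$ is smooth and surjective, and $\fN'|_U$ is closed in $\fE$. Its preimage $N_Q\subset Q$ consists of the points whose class in $\Ob$ lies in the image of $\ob$. Since $\ob$ is injective, the smooth map $a:N_Q\to\fN'$ is independent of the choices up to a non-unique isomorphism.

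Call a graded sheaf $\cG$ on $\fN'$ \emph{inert} if, for every smooth map $a$ from a scheme to $\fN'$, the automorphisms of $a$ over $X'$ act trivially on $a^*\cG$. Inert sheaves are closed under subquotients and finite sums, and they include pull-backs from $X'$. If $\cG\ne0$ is graded, its local sections of lowest degree are $E_0$-invariant. So some graded piece $V$ of $\pi_*\cG$ is nonzero, and the image of $\pi^*V\to\cG$ is a nonzero inert subsheaf. Thus every graded sheaf has a finite filtration with inert quotients. By d\'evissage, inert sheaves and graded sheaves have the same Grothendieck group.

For inert $\cG$ the sheaf $\cG_Q=a^*\cG$ on $Q$ is canonical. Any bundle map $Q'\to Q$ over $\Ob|_U$ induces a map of Koszul complexes
\[
\Lambda^\bullet Q^\vee\otimes\cG_Q\to\Lambda^\bullet Q'^\vee\otimes\cG_{Q'}.
\]
It is a quasi-isomorphism, because both sides compute the derived restriction of $\cG$ to the zero section of $\fE$. Two bundle maps $b_1,b_2$ induce the same map on homology. Indeed, they are the composites of $(b_1,b_2)$ with the two inclusions $Q'\to Q'\oplus Q'$, and both inclusions are sections of the sum map. So the Koszul homology sheaves glue to coherent sheaves $\cT_n(\cG)$ on $X'$, and we set
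\[
0^![\cG]=\sum(-1)^n[\cT_n(\cG)].
\]
This defines $0^!$ on the Grothendieck group of graded sheaves. It commutes with smooth pull-back. It also commutes with push-forward along a proper representable $p:X''\to X'$. Indeed, the sheaves $R^jp_*\cG$ are inert by flat base change. The two spectral sequences for $Rp_*$ of the Koszul complex have second pages $\cT_n(R^jp_*\cG)$ and $R^jp_*\cT_n(\cG)$. They are natural in the chart, so they glue, together with their common abutment.

A cycle $\gamma$ on $\fN'$ likewise gives cycles $\gamma_Q=a^*\gamma$. Let $S\subset\fN'$ be an integral substack. Choose a proper representable morphism $z$ from some $Z$ onto the closure of $\pi(S)$, generically finite and flat, such that $\Ob|_Z$ is a quotient of a vector bundle $Q$. Let $S_Z$ be the closure of the preimage of $S$ over the generic points of $Z$, and put
\[
0^![S]=(\deg z)^{-1}z_*\,0_Q^![S_Z]_Q .
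\]
Two choices give the same class, as one sees on their fibre product using $Q\oplus Q'$. This map commutes with proper representable push-forward: for a substack, use the pull-back of the choice made for its image. It respects rational equivalence and first Chern classes of line bundles on $X'$, since a divisor on $S$ is $(\deg z)^{-1}$ times the push-forward of its pull-back to $S_Z$.

The virtual pull-backs $f^!$ are specialization to $\fC_f$ followed by $0^!$. When $Y=\Spec k$ we write $\fC_X\subset\fN_X$, and then $\cO_X^\vir=0^![\cO_{\fC_X}]$ and $[X]^\vir=0^![\fC_X]$. For the rest of this section $Y=\Spec k$. We may assume that the virtual dimension $d$, the rank of a model, is constant.

\begin{lemma}\label{top}
We have $\tau^0(\cO_X^\vir)=[X]^\vir+(\text{terms of dimension}<d)$.
\end{lemma}

\begin{proof}
The cone $\fC_X$ has pure dimension $0$. We show that $\tau^0(0^![\cG])\equiv0^![\cG]_0$ modulo $A_{<d}$ for every graded $\cG$ with support of dimension at most $0$. Here $[\cG]_0$ is the $0$-dimensional cycle of $\cG$. Both sides are additive and commute with proper representable push-forward. By Lemma \ref{dev}, applied to $[\fN_X/\mathbb G_m]$, we may work over a test stack, and we may take $\cG$ inert. There is then a global surjection $Q\to\Ob$, and both Gysin maps are the ordinary ones of $Q$. The support of $\cG_Q$ has dimension at most $d+\operatorname{rk}Q$. The claim follows from (\ref{gerbe}) and \cite[Theorem 18.3]{Fu}: the leading term of $\tau(\cG_Q)$ is the cycle of $\cG_Q$, and $\tau$ commutes with $0_Q^!$ up to $\td(Q)^{-1}$.
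\end{proof}

\paragraph{Hilbert series.} Let $\pi$ be the projection of a cone stack, locally $[C/E_0]$, and let $\cG$ be a graded sheaf on it, given on $C$ by a graded module $G$. Then $R\pi_*\cG$ is computed by the normalized cobar complex, with terms $G\otimes(\Sym^{>0}E^0)^{\otimes j}$. So each graded piece $(R\pi_*\cG)_n$ is bounded and coherent, and it vanishes for $n\ll0$. Put
\[
\Hilb(\cG)=\sum_n[(R\pi_*\cG)_n]\,s^n,\qquad P_X(s)=\Hilb(\cO_{\fC_X}).
\]
The series $\Hilb$ is additive, and it commutes with flat pull-back and proper representable push-forward on the base. A bigraded sheaf on a product of two cone stacks has a series in two variables.

Let $F$ be a component of $IX$. Sheaves on cone stacks over $F$ will be $C_r$-equivariant. That is, we work over $F\times BC_r$, mapped to $X$ as above. For a class $\beta$ of such graded sheaves put
\[
\langle\beta\rangle=\tau^0\Tr\Hilb(\beta).
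\]
Let $\cR\subset A_*(F)((t))$ be the space of series which become Laurent polynomials after multiplication by some polynomial in $\mathbb C[t]$ not vanishing at $1$. An element of $\cR$ has a value at $t=1$. Finally, define a series of operators on $A_*(IX)$ by
\[
\Theta(s)=\prod_\zeta\ch\lambda_{-\zeta s}(e_\zeta)^{-1}.
\]

\begin{lemma}\label{hilb}
Let $\cB$ be a coherent sheaf on $F$ with an action of $C_r$ without invariants, and let $N=\Spec\Sym\cB$. Use the variable $t$ for the grading of $N$ and $s$ for that of $\fN_X$.
\begin{enumerate}
\item[(a)] If $T$ is a test stack over $X$ and $\beta$ is a graded class on $\fN_X\times_XT$, then $\lambda_{-s}(e_T)^{-1}\Hilb(\beta)$ is a Laurent polynomial whose value at $s=1$ is $0^!\beta$.
\item[(b)] If $\beta$ is a graded class on $N$, then $\langle\beta\rangle\in\cR$. This part needs no obstruction theory.
\item[(c)] If $\beta$ is a bigraded class on $N\times_X\fN_X$, then $\Theta(s)\cap\langle\beta\rangle\in\cR[s^{\pm1}]$. If $\beta$ is only graded for the diagonal action, with variable $t$, then $\Theta(t)\cap\langle\beta\rangle\in\cR$.
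\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a test stack over $X$ and $\cB'$ a vector bundle on $T$. Pull back to $T'$ and choose a model, which embeds $\fN_X\times_XT'$ in $[E_1/E_0]$. Let $\cG$ be a bigraded sheaf on $\Spec\Sym\cB'\times[E_1/E_0]$, given by a module $G$ over $\Sym(\cB'\oplus E^{-1})$. The cobar complex gives $\Hilb(\cG)=\lambda_{-s}(E^0)\Hilb(G)$. Hence
\begin{align}
\lambda_{-t}(\cB')\,\lambda_{-s}(e_T)^{-1}\Hilb(\cG)=\lambda_{-t}(\cB')\,\lambda_{-s}(E^{-1})\Hilb(G). \label{kos}
\end{align}
The right side is the class of the Koszul homology of $G$, so it is a Laurent polynomial. The same holds for the diagonal grading, with $s=t$. Taking $\cB'=0$ and $\cG$ inert proves (a).

For (c), Lemma \ref{dev} lets us assume that $\beta$ is pushed forward from a test stack $T\to F$. Choose an equivariant surjection $\cB'\to\cB|_T$ from a vector bundle without $C_r$-invariants, and use (\ref{kos}) on $T\times BC_r$. The polynomial $\ch\Tr\lambda_{-t}(\cB')$ equals $\prod_{\zeta\ne1}(1-\zeta t)^{\operatorname{rk}\cB'_\zeta}$ plus a nilpotent term. Its inverse therefore has a scalar denominator which does not vanish at $1$. This proves (c). The proof of (b) is the same, with the factor $[E_1/E_0]$ omitted.
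\end{proof}

\paragraph{The transformation $\tau_X$.} Here $X$ is any stack. The morphism $i:F\to X$ is unramified. Locally it is cut out by the ideal $\cI$ generated by the eigenfunctions of $g$ with eigenvalue different from $1$. So $\cI/\cI^2$ has no invariants, and Lemma \ref{hilb} applies to $N=\Spec\Sym(\cI/\cI^2)$.

We form deformation spaces of morphisms out of $F$ equivariantly, by replacing $i$ with the morphism $F\times BC_r\to X\times BC_r$ over $BC_r$. Let $v$ be the coordinate of $\bA^1$ on $\fM_i$. It has degree $-1$, and we write $v^!$ for derived restriction to $v=0$.

Given $\alpha\in G_0(X)$, pull it back to $\{v\ne0\}$ and extend it to an equivariant graded class $\tilde\alpha$ on $\fM_i$. Define
\begin{align}
\tau_X(\alpha)|_F=\langle v^!\tilde\alpha\rangle\big|_{t=1}. \label{deftau}
\end{align}
Two extensions differ by a class pushed forward from $v=0$, and on such a class $v^!$ is multiplication by $1-t^{-1}$. So (\ref{deftau}) is well defined by Lemma \ref{hilb}(b). Extending a sheaf by its Rees module gives
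\[
\tau_X(\cF)|_F=\Bigl(\sum_m t^m\,\tau^0\Tr[\cI^m\cF/\cI^{m+1}\cF]\Bigr)\Big|_{t=1}.
\]
On the component $g=1$ this is $\tau^0(\cF)$.

The next statement is Riemann--Roch for stacks in the style of \cite{To}. We prove it because we need it for the map (\ref{deftau}). Constructing the inverse by push-forward is a strategy of Vistoli, developed in \cite{Sc}.

\begin{proposition}\label{tau}
The map $\tau_X$ is an isomorphism and commutes with proper push-forwards of finite cohomological dimension. For a perfect complex $V$ we have $\tau_X(V\otimes\alpha)=\ch\Tr(V)\cap\tau_X(\alpha)$. If $X$ is proper and $V$ is as in Theorem \ref{main}, the degree of this class is $\chi(X,V\otimes\alpha)$.
\end{proposition}

\begin{proof}
Put $\delta_r=\sum_{\zeta^r=1}\zeta^{-1}[k_\zeta]$. Its character is $r$ at $c$ and $0$ elsewhere. A proper morphism $z:Z\to F$ from a scheme defines a proper representable morphism $p:Z\times BC_r\to X$. By (ii) and (iv) there is a unique linear map $\sigma_X:A_*(IX)\to G_0(X)$ with
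\[
\sigma_X(z_*\tau_Z\beta)=p_*(\beta\otimes\delta_r),\qquad\beta\in G_0(Z).
\]
For $r'\mid r$, push-forward along $BC_r\to BC_{r'}$ takes $\delta_r$ to $\delta_{r'}$. So $\sigma$ commutes with the push-forwards in the statement.

We claim that $\tau_X\sigma_X=\mathrm{id}$. By (i) we may take $z$ finite. Put $S=Z\times BC_r$, and let $\cF$ be a coherent sheaf on $S$. Consider any component $i':F'\to X$ of $IX$, with ideal $\cI$, and the algebra $\cA=i'^*p_*\cO_S$ with its action of $g$. Since $IS\to S$ is \'etale, the fixed locus of $g$ is open and closed in every local chart of $S$, and $\cI$ vanishes on it. Hence $\cA=\cA'\times\cA''$, where $\Spec\cA'=(Ip)^{-1}(F')$ and $g$ has no fixed points on $\Spec\cA''$. The $\cA'$-part of $\bigoplus_m\cI^mp_*\cF/\cI^{m+1}p_*\cF$ is the restriction of $\cF$ to $(Ip)^{-1}(F')$, placed in degree $0$.

The $\cA''$-part contributes nothing. To see this, let $\cG$ be an equivariant coherent $\cA''$-module. The sheaf $\cB=\bigoplus_{\zeta\ne1}\cA''_\zeta$ generates the unit ideal, so $\cB\cG=\cG$. Thus $\bigoplus_{m\ge0}\cG$ is a finitely generated graded $\Sym\cB$-module. By Lemma \ref{hilb}(b) we have $\tau^0\Tr(\cG)/(1-t)\in\cR$, which forces $\tau^0\Tr(\cG)=0$.

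We conclude that $\tau_X(p_*\cF)=(Ip)_*\tau^0\Tr(\cF|_{IS})$. For the class $\beta\otimes\delta_r$ the right side is $z_*\tau_Z\beta$, by (\ref{gerbe}). This proves the claim.

For a test stack $T=Z\times BH$, the map $\tau_T$ is bijective by (\ref{gerbe}) and the character theory of $H$. Hence so is $\sigma_T$. By Lemma \ref{dev}, $\sigma_X$ is surjective, and so $\tau_X=\sigma_X^{-1}$. For the last two assertions take $Z$ smooth and quasi-projective. Since $k_\zeta\otimes\delta_r=\zeta\delta_r$, we have
\[
V\otimes p_*(\beta\otimes\delta_r)=p_*(z^*\Tr(V)\otimes\beta\otimes\delta_r).
\]
This gives the formula for $\tau_X(V\otimes\alpha)$. The invariant part of $\delta_r$ is $[k_1]$, so the formula for $\chi$ follows from Hirzebruch--Riemann--Roch on $Z$.
\end{proof}

The following lemma extends the formula of \cite{Th} to our setting.

\begin{lemma}\label{sieb}
The series $\Theta(s)\cap\tau_X(P_X(s))$ is a polynomial, and its value at $s=1$ is $\tau_X(\cO_X^\vir)$.
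\end{lemma}

\begin{proof}
By Lemma \ref{dev}, the graded class $[\cO_{\fC_X}]$ is a sum of push-forwards of graded classes $\beta$ on stacks $\fN_X\times_XT$. Apply $\tau_T$ to Lemma \ref{hilb}(a) and push forward to $IX$, using Proposition \ref{tau}. The pull-back of $\Theta(s)$ to $IT$ is $\ch\Tr\lambda_{-s}(e_T)^{-1}$, and both $\Hilb$ and $0^!$ commute with the push-forward.
\end{proof}

We can now prove the theorem. The first step compares the virtual structure sheaves of $X$ and $F$.

\begin{proposition}\label{loc}
For every component $F$ of $IX$,
\[
\tau_X(\cO_X^\vir)|_F=\prod_{\zeta\ne1}\ch\lambda_{-\zeta}(e_\zeta)^{-1}\cap\tau^0(\cO_F^\vir).
\]
\end{proposition}

\begin{proof}
Let $h:F\to X\to\fC_X$ be $i$ followed by the vertex, and let $N=\Spec\Sym(\cI/\cI^2)$. The projection $\fC_X\to X$ splits the triangle of cotangent complexes of this composite. Moreover the deformation space of the vertex is $\fC_X\times\bA^1$ (see \cite[\S2.4]{Qu} for both facts). Hence
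\[
\fN_h=N\times_X\fN_X,
\]
and there is a natural morphism $\fM_h\to\fM_i\times_X\fC_X$. By Lemma \ref{hilb}(c), the series $\Theta(t)\cap\langle\cO_{\fC_h}\rangle$ lies in $\cR$. We show that its value at $t=1$ equals each side of the proposition.

\emph{The left side.} The morphism $\fM_h\to\fM_i\times_X\fC_X$ identifies $\fM_h$ with the closure of $\{v\ne0\}$. Indeed, locally $\fC_X=[\Spec S/E_0]$ with $S=\bigoplus S_n$ generated in degree one. The locus $F$ is cut out in $\Spec S$ by $\cI+S_{>0}$. The extended Rees algebra of this ideal is
\[
\bigoplus_{n\ge0,\;m\in\mathbb Z}\cI^mS_n\,v^{-m-n},
\]
where $\cI^m=\cO$ for $m\le0$. This is the quotient of $(\bigoplus\cI^mv^{-m})\otimes S$ by its $v$-torsion.

So $\fM_h$ and $\fC_h$ are bigraded. Let $s$ record $n$ and $t$ record $m$. The original grading is recovered by setting $s=t$. By Lemma \ref{hilb}(c),
\[
\Phi(s,t):=\Theta(s)\cap\langle\cO_{\fC_h}\rangle(s,t)\in\cR[s].
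\]
Push $\cO_{\fM_h}$ forward to $\fM_i$, in the derived sense, and take the part of $s$-degree $n$. This is a bounded coherent graded complex on $\fM_i$. Over $v\ne0$ its class is the pull-back of the coefficient of $s^n$ in $P_X(s)$. Since $v$ is a nonzerodivisor on $\fM_h$, applying $v^!$ gives the part of $s$-degree $n$ of the push-forward of $\cO_{\fC_h}$. By (\ref{deftau}),
\[
\Phi(s,1)=\Theta(s)\cap\tau_X(P_X(s))|_F .
\]
Lemma \ref{sieb} now gives $\Phi(1,1)=\tau_X(\cO_X^\vir)|_F$. Since $\Phi$ is polynomial in $s$, this is also the value of $\Phi(t,t)$ at $t=1$.

\emph{The right side.} Let $\fM_X\to\bA^1$ be the deformation of $\Spec k$ to $\fC_X$, with coordinate $u$. Consider the natural morphism
\[
\eta:F\times\bA^1\to X\times\bA^1\to\fM_X .
\]
Over $u=0$ it is $h$, and over $u=1$ it is $F\to\Spec k$. Its source and target are flat over $\bA^1$. So the fibre of $\fN_\eta$ over $u=0$ is $\fN_h$.

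On $\fM_\eta$ we have the two functions $u$ and $v$. Locally $\cO_{\fM_\eta}$ is an extended Rees algebra inside $\cO_W[v^{\pm1}]$, with $W$ smooth over $\fM_X$. Hence both $u$ and $v$ are nonzerodivisors. Also, the natural map $\cO_{\fM_\eta}/(u)\to\cO_{\fM_h}$ is surjective, and its kernel $\mathcal K$ is killed by a power of $v$. Computing the Koszul homology of $(u,v)$ in the two possible orders gives
\[
u^![\cO_{\fC_\eta}]=v^![\cO_{\fM_\eta}/(u)]=[\cO_{\fC_h}]+(1-t^{-1})\beta,
\qquad\beta=\sum_j[v^j\mathcal K/v^{j+1}\mathcal K].
\]
This is an identity of equivariant graded classes on $\fN_h$.

The coefficients of $\Hilb(\cO_{\fC_\eta})$ lie in $G_0(F\times BC_r\times\bA^1)$. By homotopy invariance they have the same derived restriction to $u=0$ and to $u=1$. Over $u\ne0$ the cone $\fC_\eta$ is $\fC_F\times\mathbb G_m$, with trivial action of $C_r$. Therefore $\Hilb(u^![\cO_{\fC_\eta}])=P_F(t)$, and
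\[
\Theta(t)\cap\tau^0(P_F(t))=\Phi(t,t)+(1-t^{-1})\,\Theta(t)\cap\langle\beta\rangle .
\]
The last term vanishes at $t=1$, by Lemma \ref{hilb}(c). On the left, $\ch\lambda_{-t}(e_1)^{-1}\cap\tau^0(P_F(t))$ is a polynomial with value $\tau^0(\cO_F^\vir)$ at $t=1$. This is Lemma \ref{sieb} for the stack $F$, on the identity component of $IF$. The remaining factors of $\Theta(t)$ are rational and have only powers of $1-\zeta t$, with $\zeta\neq1$, in their denominators. Setting $t=1$ finishes the proof.
\end{proof}

The second step replaces the virtual structure sheaf by the virtual class.

\begin{proposition}\label{fake}
Let $X$ be a stack with an almost perfect obstruction theory and virtual cotangent class $e$. Then $\tau^0(\cO_X^\vir)=\td(e^\vee)\cap[X]^\vir$.
\end{proposition}

\begin{proof}
Choose an odd prime $\ell$ invertible in $k$, and let $X^{(\ell)}=[X^\ell/C_\ell]$, where $C_\ell$ permutes the factors cyclically. Automorphisms of order $\ell$ lying over $c\in C_\ell$ form an open and closed substack $\Delta=X\times BC_\ell$ of $IX^{(\ell)}$, which maps to the diagonal. We identify $A_*(\Delta)$ with $A_*(X)$ by pull-back. For a coherent sheaf $\cF$ on $X$ put
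\[
\psi(\cF)=\tau_{X^{(\ell)}}(\cF^{\boxtimes\ell})|_\Delta .
\]

By Proposition \ref{tau}, a class pushed forward from $X^\ell$ has zero component on $\Delta$. The mixed terms in the $\ell$-th external power of a direct sum are permuted freely by $C_\ell$, so they are pushed forward from $X^\ell$. Filtering the external power of an extension, we see that $\psi$ is additive. Extend it linearly to $G_0(X)$.

In the same way, if $\cF_\bullet$ is a bounded complex with zero differential, then
\begin{align}
\tau_{X^{(\ell)}}(\cF_\bullet^{\boxtimes\ell})|_\Delta=\sum(-1)^n\psi(\cF_n). \label{power}
\end{align}
Here we use that $\ell$ is odd: the cyclic permutation of $\cF_n^{\boxtimes\ell}$ carries no Koszul sign, and $\ell n\equiv n$ modulo $2$.

Let $p$ be proper and representable. Then so is its cyclic power, and the preimage of $\Delta$ is the corresponding substack upstairs, because representable morphisms preserve orders. The K\"unneth formula, (\ref{power}) and Proposition \ref{tau} show that $\psi$ commutes with $p_*$.

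Let $D$ act on $A_j$ as multiplication by $\ell^{-j}$. We claim that $\psi=D\circ\tau^0$. By Lemma \ref{dev} it is enough to check this for a vector bundle $V$ on a test stack $T$. Let $y_a$ be the Chern roots of $V$, and $x_b$ those of $T_T$. The conormal bundle of the diagonal is $\bigoplus_{\zeta\ne1}\Omega_T\otimes k_\zeta$. So
\[
\psi(V)=\sum_a\exp(\ell y_a)\prod_b\frac{x_b}{\prod_{\zeta^\ell=1}(1-\zeta\exp(-x_b))}
=\sum_a\exp(\ell y_a)\prod_b\frac{x_b}{1-\exp(-\ell x_b)},
\]
which is $D\tau^0(V)$.

The direct sum of the obstruction theories of the factors descends to $X^{(\ell)}$. It induces on $\Delta$ the theory pulled back from $X$, and on $\Delta$ we have $e_\zeta=e$ for every $\ell$-th root of unity $\zeta$. The intrinsic normal cone of a product is the product of the cones \cite{BF}. Using product charts, the K\"unneth formula identifies $\cT_\bullet(\cO_{\fC_{X^{(\ell)}}})$ with $\cT_\bullet(\cO_{\fC_X})^{\boxtimes\ell}$. Now (\ref{power}) and Proposition \ref{loc} for $X^{(\ell)}$ give
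\[
D\tau^0(\cO_X^\vir)=\psi(\cO_X^\vir)=\theta^{-1}\cap\tau^0(\cO_X^\vir),
\qquad\theta=\prod_{\zeta^\ell=1,\ \zeta\ne1}\ch\lambda_{-\zeta}(e).
\]
Write $\tau^0(\cO_X^\vir)=\td(e^\vee)\cap\xi$. The same calculation with Chern roots shows that
\[
D(\td(e^\vee)\cap\xi)=\ell^d\,\theta^{-1}\td(e^\vee)\cap D\xi .
\]
Hence $\ell^dD\xi=\xi$, so $\xi$ has pure dimension $d$. By Lemma \ref{top}, $\xi=[X]^\vir$.
\end{proof}

Apply Proposition \ref{fake} to $F$, whose virtual cotangent class is $e_1$, and substitute in Proposition \ref{loc}. This gives (\ref{class}). Formula (\ref{euler}) follows by Proposition \ref{tau}, and Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{rel}}

Specialization to the normal cone commutes with proper representable push-forward, and on cycles it respects rational equivalence and first Chern classes (see \cite{Kr,Ma} and \cite[Proposition 2.1]{Qu}). The Gysin maps of Section 2 have the same properties, so the virtual pull-backs have them too. A vector bundle on a variety acquires a full flag after a modification. Hence the virtual pull-back of cycles commutes with all Chern classes.

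Let $T\to Y$ be a proper representable morphism from a test stack. The obstruction theory pulls back to one for $X\times_YT\to T$. We have $I(X\times_YT)=IX\times_{IY}IT$, and the induced theory and the classes $e_\zeta$ are compatible with this base change. By Lemma \ref{dev} and Proposition \ref{tau} we may therefore assume that $Y=T$ and that $\alpha$ is a vector bundle $V$. Tensoring with $V$ multiplies both sides of the theorem by $\ch\Tr(V)$. So we may take $\alpha=\cO_T$.

Since $T$ is smooth, on an affine \'etale chart of $X$ we have
\[
\Ext^1(L_X,M)=\coker\bigl(f^*T_T\otimes M\to\Ext^1(L_f,M)\bigr).
\]
Thus $\ob$ defines a map $f^*T_T\to\Ob$. If $\Ob'$ is its cokernel, we obtain maps $\Ext^1(L_X,M)\to\Ob'\otimes M$.

These form an almost perfect obstruction theory on $X$. To see this, embed a chart $U$ of $X$, with ideal $J$, in a scheme $W$ smooth over $T$. Take a relative model $[E^{-1}\to\Omega_{W/T}|_U]$ with $E^{-1}\to J/J^2$ surjective. Then $[E^{-1}\to\Omega_W|_U]$ is a perfect obstruction theory on $U$ which induces the new data. In particular the new virtual cotangent class is $e+f^*\Omega_T$.

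Every chart $Q$ for $\Ob$ is also a chart for $\Ob'$. Locally $\fC_f=[C_{U/W}/T_{W/T}]$ and $\fC_X=[C_{U/W}/T_W]$, so the two theories define the same cone in $Q$. Hence $f^!\cO_T=\cO_X^\vir$.

The morphism $IT\to T$ is \'etale, and $g$ acts trivially on $f^*T_T$. So the theory which $\Ob'$ induces on $IX$ is obtained from the theory for $If$ by the same construction. It follows that
\[
(If)^![IT]=[IX]^\vir,\qquad\Td^\vir=\Td_f^\vir\cdot\td(T_T).
\]
Finally, $\tau_T(\cO_T)=\td(T_T)\cap[IT]$. By Theorem \ref{main},
\[
\tau_X(f^!\cO_T)=\Td_f^\vir\cdot\td(T_T)\cap(If)^![IT]=\Td_f^\vir\cap\,(If)^!\,\tau_T(\cO_T).
\]
This proves Theorem \ref{rel}.

\end{document}
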